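# A short proof of twisted Poincaré duality for Poisson algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Wang and Wu proved that $\mathrm{PH}_q(R,M_t)\cong \mathrm{PH}^{n-q}(R,M)$, functorially, for every Poisson module $M$ over a polynomial Poisson algebra $R$ in $n$ variables. Here $M_t$ is the twist of $M$ by the modular derivation. We give a short, self-contained proof at the level of complexes. Multiplying a chain of degree $n-p$ by $p+1$ exact one-forms gives zero, and the boundary of this zero product, written out, is the duality identity. The proof works over any commutative ground ring.

## 1. The theorem

Let $k$ be a commutative ring and let $R=k[x_1,\dots,x_n]$ carry any Poisson bracket over $k$. A *right Poisson module* is an $R$-module $M$ with a $k$-bilinear bracket $M\times R\to M$ such that

$$
\begin{aligned}
\{m,\{a,b\}\}&=\{\{m,a\},b\}-\{\{m,b\},a\}, &&\text{(P1)}\\
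\{ma,b\}&=\{m,b\}a+m\{a,b\}, &&\text{(P2)}\\
\{m,ab\}&=\{m,a\}b+\{m,b\}a. &&\text{(P3)}
\end{aligned}
$$

Let $\Omega^\bullet$ be the algebra of Kähler forms of $R$. We omit wedge signs, and a hat marks an omitted entry. Poisson homology $\mathrm{PH}_\bullet(R,M)$ is the homology of the complex $M\otimes_R\Omega^\bullet$ with boundary

$$
\begin{aligned}
\partial(m\otimes da_1\cdots da_q)
={}&\sum_i(-1)^{i-1}\{m,a_i\}\otimes da_1\cdots\widehat{da_i}\cdots da_q\\
&+\sum_{i<j}(-1)^{i+j}\,m\otimes d\{a_i,a_j\}\,da_1\cdots\widehat{da_i}\cdots\widehat{da_j}\cdots da_q .
\end{aligned}\tag{1}
$$

Let $\mathfrak X^p(M)\cong\operatorname{Hom}_R(\Omega^p,M)$ be the module of alternating $k$-multilinear maps $R^p\to M$ that are derivations in each argument. Poisson cohomology $\mathrm{PH}^\bullet(R,M)$ is the cohomology of the complex $\mathfrak X^\bullet(M)$ with coboundary

$$
\begin{aligned}
(\delta F)(a_1,\dots,a_{p+1})
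={}&\sum_i(-1)^{i}\{F(a_1,\dots,\widehat{a_i},\dots,a_{p+1}),a_i\}\\
&+\sum_{i<j}(-1)^{i+j}F(\{a_i,a_j\},a_1,\dots,\widehat{a_i},\dots,\widehat{a_j},\dots,a_{p+1}).
\end{aligned}\tag{2}
$$

Both complexes are zero outside degrees $0,\dots,n$.

For $a\in R$, let $L_a$ be the Lie derivative along $\{a,-\}$. It is the degree-zero derivation of $\Omega^\bullet$ with

$$L_ab=\{a,b\},\qquad L_a\,db=d\{a,b\}.$$

Put $\eta=dx_1\cdots dx_n$. The *modular derivation* $\phi$ is defined by $L_a\eta=\phi(a)\eta$. The *twisted module* $M_t$ is the $R$-module $M$ with the bracket

$$\{m,a\}_t=\{m,a\}+m\,\phi(a).$$

It is again a Poisson module. We check this in Section 4, independently of the rest of the paper. All these conventions are those of [LWW1].

**Theorem** ([LWW1, Theorem 3.5], where $k$ is a field of characteristic zero). *For every right Poisson module $M$ there is an isomorphism of complexes*

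$$\Phi\colon (M_t\otimes_R\Omega^{n-\bullet},\partial)\longrightarrow(\mathfrak X^\bullet(M),\delta),$$

*natural in $M$. Hence $\mathrm{PH}_q(R,M_t)\cong\mathrm{PH}^{n-q}(R,M)$ for all $q$, functorially in $M$.*

## 2. Earlier proofs and what is new

For $M=R$, Launois and Richard [LR] proved the duality for the brackets $\{x_i,x_j\}=a_{ij}x_ix_j$, and Zhu [Z] proved it for linear brackets. Xu [X] had treated unimodular Poisson manifolds. For general brackets there are three main approaches.

**Coordinates.** The proof in [LWW1, Proposition 3.2 and Lemmas 3.3–3.4] expands both differentials in the functions $\partial\{x_i,x_j\}/\partial x_l$. It then matches the resulting sums using four bijections between sets of shuffles.

**Homological algebra.** Huebschmann [H1] proved a general duality for Lie–Rinehart algebras, including a version at the level of complexes. It uses the enveloping algebra, Rinehart's resolution and the identification of a dualizing module. Lü, Wang and Zhuang [LWZ] obtain duality through the Poisson enveloping algebra.

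**Contraction calculus.** Here one studies the map $F\mapsto\iota_F\eta$ using identities for contraction operators. This gives the shortest earlier argument that we know. A recent version, for $M=R$ in a bigraded setting, is [CZ, §2.3]; see also [CLYZ]. It starts from the descriptions $\partial=[\iota_\pi,d]$ and $\delta=\pm[\pi,-]$, where $\pi$ is the Poisson bivector. It then uses the identity

$$[[\iota_P,d],\iota_Q]=\iota_{[P,Q]}$$

for the Schouten bracket, the formula $\partial\eta=\pm\iota_\phi\eta$, and the graded commutativity of contractions.

The final deduction is brief, but the work lies in these inputs. With general coefficients, this route needs the identity

$$\iota_F\partial-(-1)^p\partial\,\iota_F=\pm\,\iota_{\delta F}\qquad(F\in\mathfrak X^p(M)),\tag{3}$$

where $\iota_F$ is a sum over shuffles. Identity (3) already contains the comparison between $\partial$ and $\delta$. Luo, Wang and Wu develop such $M$-valued contractions in [LWW2] and extend their theorem to smooth algebras with trivial canonical bundle. Qi and Wu [QW] give the analogue for orientable manifolds.

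**What is new.** Our contribution is the proof. We construct the isomorphism in the opposite direction, from chains to cochains. In that direction it is a single product of multiplication operators, and formula (2) appears when $\partial$ is moved through the product.

The argument needs only three identities. One is a regrouping of (1), one is the Leibniz rule, and one is the definition of $M_t$. It uses no contractions, shuffles, Schouten bracket or resolutions, and nothing like (3). The bracket is never expanded in coordinates, and an arbitrary module $M$ takes no more work than $M=R$.

The tools themselves are classical. Identities (A) and (B) below are Cartan's identities from Lie algebra homology. Pairing into the top exterior power underlies duality for Lie algebras [K, Ha] and for Lie algebroids and Lie–Rinehart algebras [X, H1, H2]. Applying an operator to a vanishing $(n+1)$-form is also a familiar device, used for contractions in [LWW1, §2.2]. Our observation is that applying it to $\partial$ proves the whole theorem.

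## 3. Proof of the theorem

Write $C_q=M_t\otimes_R\Omega^q$. Then $C_{n+1}=0$, and each element of $C_n$ is $m\otimes\eta$ for a unique $m\in M$. For $a\in R$, define operators on $C_\bullet$ by

$$
e_a(m\otimes\omega)=-\,m\otimes da\,\omega,\qquad
L_a(m\otimes\omega)=-\{m,a\}_t\otimes\omega+m\otimes L_a\omega .
$$

The second is well defined on the tensor product over $R$ by (P2). The operators $e_a$ anticommute and have square zero.

### Step 1. Three identities

$$
\begin{aligned}
e_a\partial&=L_a-\partial e_a, &&\text{(A)}\\
e_bL_a&=L_ae_b-e_{\{a,b\}}, &&\text{(B)}\\
L_a(m\otimes\eta)&=-\{m,a\}\otimes\eta. &&\text{(C)}
\end{aligned}
$$

For (A), take $w=m\otimes db_1\cdots db_q$ and apply (1) to $-e_aw=m\otimes da\,db_1\cdots db_q$. The terms in which $a$ stands inside a bracket are

$$
\{m,a\}_t\otimes db_1\cdots db_q+\sum_j(-1)^j\,m\otimes d\{a,b_j\}\,db_1\cdots\widehat{db_j}\cdots db_q=-L_aw .
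$$

The remaining terms are those of $\partial w$, multiplied on the left by $-da$. Thus $-\partial e_aw=-L_aw+e_a\partial w$.

Identity (B) is the Leibniz rule $L_a(db\,\omega)=d\{a,b\}\,\omega+db\,L_a\omega$. In (C), the left side is $\bigl(-\{m,a\}_t+m\phi(a)\bigr)\otimes\eta$, and the twist cancels.

### Step 2. The map

For $0\le p\le n$ and $w\in C_{n-p}$, define $\Phi w$ by

$$(\Phi w)(a_1,\dots,a_p)\otimes\eta=e_{a_p}\cdots e_{a_1}w. \tag{4}$$

The right side is alternating and is a derivation in each $a_i$, so $\Phi w\in\mathfrak X^p(M)$. The formula is natural in $M$.

Write $w=\sum_{|J|=n-p}m_J\otimes dx_J$ in the standard basis of forms. For $I=\{i_1<\dots<i_p\}$ with complement $I^c$, formula (4) gives

$$(\Phi w)(x_{i_1},\dots,x_{i_p})=\pm\, m_{I^c}.$$

An element of $\mathfrak X^p(M)$ is determined by its values on these tuples, and those values can be chosen freely. So $\Phi$ is bijective.

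### Step 3. The map commutes with the differentials

Let $w\in C_{n-p}$ and $a_1,\dots,a_{p+1}\in R$. Abbreviate $e_i=e_{a_i}$ and $L_i=L_{a_i}$. Then

$$
\begin{aligned}
e_{p+1}\cdots e_1\,\partial w
&=\sum_i(-1)^{i-1}\,e_{p+1}\cdots e_{i+1}\,L_i\,e_{i-1}\cdots e_1\,w\\[4pt]
&=\sum_i(-1)^{i-1}\,L_i\,e_{p+1}\cdots\widehat{e_i}\cdots e_1\,w\\
&\qquad+\sum_{i<j}(-1)^{i+j}\,e_{p+1}\cdots\widehat{e_j}\cdots\widehat{e_i}\cdots e_1\,e_{\{a_i,a_j\}}\,w\\[4pt]
&=(\delta\Phi w)(a_1,\dots,a_{p+1})\otimes\eta .
\end{aligned}
$$

The three equalities are justified as follows.

1. Move $\partial$ to the left using (A). The leftover term $(-1)^{p+1}\partial(e_{p+1}\cdots e_1w)$ vanishes, because $e_{p+1}\cdots e_1w\in C_{n+1}=0$.
2. Move $L_i$ to the left using (B). Passing $e_j$, for $j>i$, produces an extra term with $-e_{\{a_i,a_j\}}$ in place of $e_jL_i$. Moving this factor past the $j-2$ operators to its right gives the total sign $(-1)^{i-1}(-1)(-1)^{j-2}=(-1)^{i+j}$.
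3. Apply (4) to both sums and (C) to the first. They become, term by term, the two sums in (2).

By (4), the left side of the display is $(\Phi\partial w)(a_1,\dots,a_{p+1})\otimes\eta$. Hence $\Phi\partial=\delta\Phi$, and the theorem is proved. ∎

**Remark.** The operator $e_{a_p}\cdots e_{a_1}$ is left multiplication by $(-1)^{p(p+1)/2}\,da_1\cdots da_p$. So $\Phi$ is exactly the inverse of the map $\dagger^p_M$ of [LWW1], and we recover their Proposition 3.2 with its sign.

## 4. The twist is a Poisson module

This known fact is presupposed by the statement of the theorem. We prove it so that nothing depends on [LWW1]. We first show that

$$[L_a,L_b]=L_{\{a,b\}}\quad\text{and}\quad L_{ab}=aL_b+bL_a\qquad\text{on }\Omega^n. \tag{5}$$

Both sides of the first identity are derivations of $\Omega^\bullet$. They agree on the generators $c$ and $dc$, for $c\in R$, by the Jacobi identity.

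For the second, $L_{ab}-aL_b-bL_a$ is an $R$-linear derivation of $\Omega^\bullet$ that sends $dc$ to $\{b,c\}\,da+\{a,c\}\,db$. It acts on the top exterior power by its trace on $\Omega^1$, which is $\{b,a\}+\{a,b\}=0$.

Applying (5) to $\eta$ gives

$$\phi(\{a,b\})=\{\phi(a),b\}-\{\phi(b),a\},\qquad \phi(ab)=a\phi(b)+b\phi(a). \tag{6}$$

For $M_t$, axiom (P2) is immediate, and (P3) follows from the second formula in (6). For (P1), expand

$$
\{\{m,a\}_t,b\}_t=\{\{m,a\},b\}+m\{\phi(a),b\}+\bigl[\{m,a\}\phi(b)+\{m,b\}\phi(a)+m\phi(a)\phi(b)\bigr].
$$

The expression in square brackets is symmetric in $a$ and $b$. Subtract the same equation with $a$ and $b$ exchanged. By (P1) for $M$ and the first formula in (6), the result is $\{m,\{a,b\}\}+m\phi(\{a,b\})=\{m,\{a,b\}\}_t$. ∎

## 5. The same proof for smooth algebras

Apart from the choice of $\eta$, coordinates were used only to see that $\Phi$ is bijective. The argument therefore also gives the following more general duality, which is a form of the Poisson case of [H1].

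**Proposition.** *Let $R$ be a Poisson $k$-algebra such that $\Omega^1$ is finitely generated projective of constant rank $n$, and let $N$ be a right Poisson module. Define $e_a$ and $L_a$ on $N\otimes_R\Omega^\bullet$ as in Section 3, with $N$ in place of $M_t$. Then $\{v,a\}=-L_av$ makes $N\otimes_R\Omega^n$ a right Poisson module, and*

$$(\Phi w)(a_1,\dots,a_p)=e_{a_p}\cdots e_{a_1}w$$

*defines a natural isomorphism of complexes $N\otimes_R\Omega^{n-\bullet}\to\mathfrak X^\bullet(N\otimes_R\Omega^n)$.*

*Proof.* In terms of $L_a=-\{-,a\}$, axioms (P1) and (P3) are the two identities in (5), and (P2) is the Leibniz rule. These hold on $N$ by assumption. They hold on $\Omega^n$ by the proof of (5), where the trace statement can be checked locally. They pass to the tensor product, since the mixed terms in $[L_a,L_b]$ cancel.

The wedge pairing $\Omega^p\times\Omega^{n-p}\to\Omega^n$ is perfect, as one sees in a local basis, and $\Omega^p$ is finitely generated projective. Hence

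$$N\otimes_R\Omega^{n-p}\cong N\otimes_R\operatorname{Hom}_R(\Omega^p,\Omega^n)\cong\operatorname{Hom}_R(\Omega^p,N\otimes_R\Omega^n).$$

This composite is $\Phi$ up to sign, so $\Phi$ is bijective. Finally $\Omega^{n+1}=0$, so Step 3 applies, with the definition $L_av=-\{v,a\}$ in place of (C). ∎

If $\Omega^n$ is free on a generator $\eta$, take $N=M_t$. Then (C) identifies $N\otimes_R\Omega^n$ with $M$ as a Poisson module, and we recover the duality of [LWW2, Theorem 3.12].
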